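\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\tu}{\widetilde u}
\newcommand{\tU}{\widetilde U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of stability of two shocks for 3D Navier--Stokes]{A short proof of the stability of two viscous shocks for the 3D barotropic Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
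We study the barotropic Navier--Stokes system on $\R\times\T^2$ near a superposition of two weak planar viscous shocks of independent strengths. Kang and Lee proved that this wave is asymptotically stable up to two time-dependent shifts. We give a short proof of their theorem. Each shift is driven by the transversal mean of the velocity perturbation at one point, the center of its shock. The leading terms of the weighted relative entropy balance are then bounded pointwise by a single square. The viscosity absorbs this square by the Cauchy--Schwarz inequality, because $\log 2<1$. No effective velocity, sharp Poincar\'e inequality or cutoff function is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

On $\Omega=\R\times\T^2$, where $\T^2=\R^2/\mathbb Z^2$, the density $\rho$ and the velocity $\bu=(u_1,u_2,u_3)$ of a viscous barotropic fluid obey
\begin{equation}\label{NS}
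\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p(\rho)=L\bu:=\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu .
\end{cases}
\end{equation}
We take $p(\rho)=b\rho^\gamma$ with $b>0$, $\gamma>1$, and constant viscosities with $\mu>0$, $2\mu+3\lambda\ge0$. In particular $\mu+\lambda>0$. Put $\nu:=2\mu+\lambda$ and $U=(\rho,\bu)$. A pair $(\rho,u)$ with scalar $u$ is identified with $(\rho,ue_1)$. The initial datum $U_0$ has constant limits $U_\pm=(\rho_\pm,u_\pm)$, $\rho_\pm>0$, as $x_1\to\pm\infty$.

Suppose that the Riemann problem for the Euler system with data $U_\pm$ is solved by a 1-shock and a 2-shock. This means that there are a middle state $U_m=(\rho_m,u_m)$ and speeds $\sigma_1,\sigma_2$ with
\begin{equation}\label{RH}
\sigma_i[\rho]_i=[\rho u]_i,\qquad \sigma_i[\rho u]_i=[\rho u^2+p(\rho)]_i,\qquad \rho_m>\rho_\pm,\qquad u_->u_m>u_+,
\end{equation}
where $[\,\cdot\,]_1$ is the jump from $U_-$ to $U_m$ and $[\,\cdot\,]_2$ the jump from $U_m$ to $U_+$. The corresponding viscous shocks are the traveling waves $\tU_i(x_1-\sigma_it)$ of \eqref{NS} with these end states. Their profiles $\tU_i=(\tr_i,\tu_i)$ solve
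\begin{equation}\label{profile}
\big(\tr_i(\tu_i-\sigma_i)\big)'=0,\qquad \tr_i(\tu_i-\sigma_i)\tu_i'+p(\tr_i)'=\nu\tu_i'' .
\end{equation}
As in \cite{KL}, we center them so that $\tu_i(0)$, or equivalently $1/\tr_i(0)$, is the midpoint of its two limits. Given shifts $X_1(t),X_2(t)$, the composite wave is
\begin{equation}\label{comp}
\tU=(\tr,\tu):=\tU_1(x_1-z_1(t))+\tU_2(x_1-z_2(t))-U_m,\qquad z_i(t):=\sigma_it+X_i(t).
\end{equation}

In one dimension, the stability of a single viscous shock of a system goes back to Matsumura--Nishihara \cite{MN85} and Goodman \cite{Go}. Two shocks were treated by Huang--Matsumura \cite{HM} when the strengths are comparable, and by Han--Kang--Kim \cite{HKK} when they are independent. On $\Omega$, Wang--Wang \cite{WW} proved the stability of one weak planar shock of \eqref{NS}, and Kang--Lee \cite{KL} that of \eqref{comp}. Meng \cite{Me} then treated composite waves for general systems with positive definite viscosity, a class which does not contain \eqref{NS}. Kwon--Meng--Vasseur \cite{KMV} give a streamlined account of that argument for one shock. Our purpose is a short and self-contained proof of the theorem of Kang and Lee.

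\begin{theorem}[Kang--Lee \cite{KL}]\label{thm}
Fix $(\rho_+,u_+)\in(0,\infty)\times\R$. There are $\delta_0,\e_0>0$ with the following property. Let $U_m,U_-$ satisfy \eqref{RH} and
\[
\delta:=|\rho_+-\rho_m|+|\rho_m-\rho_-|<\delta_0,
\]
and let
\begin{equation}\label{data}
\sum_\pm\|U_0-U_\pm\|_{L^2(\Omega\cap\{\pm x_1>0\})}+\|\nabla U_0\|_{H^1(\Omega)}<\e_0 .
\end{equation}
Then \eqref{NS} has a unique global solution $U$ with datum $U_0$, and there are Lipschitz, $C^1$ shifts $X_1,X_2$ such that $W=(\phi,\psi):=U-\tU$ satisfies
\begin{equation}\label{reg}
W\in C([0,\infty);H^2(\Omega)),\qquad \nabla\phi\in L^2(0,\infty;H^1(\Omega)),\qquad \nabla\psi\in L^2(0,\infty;H^2(\Omega)),
\end{equation}
\begin{equation}\label{limit}
\lim_{t\to\infty}\|W(t)\|_{L^\infty(\Omega)}=0,\qquad \lim_{t\to\infty}\dot X_i(t)=0\quad(i=1,2).
\end{equation}
In particular $X_i(t)/t\to0$. The two shocks stay apart:
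\begin{equation}\label{sep}
\sigma_1t+X_1(t)\le\frac{3\sigma_1+\sigma_2}{4}t<\frac{\sigma_1+\sigma_2}{2}t<\frac{\sigma_1+3\sigma_2}{4}t\le\sigma_2t+X_2(t),\qquad t>0.
\end{equation}
\end{theorem}

\begin{remark}
No relation between the two strengths is assumed, and $\e_0$ does not depend on them. Hypothesis \eqref{data} is that of \cite[Theorem 2.1]{KL}, the version written for $v=1/\rho$, which we recover in Remark \ref{rem:v}. In \cite[Theorem 1.1]{KL}, which is deduced there from that version, the gradient appears with an $L^2$ norm. We regard this as a misprint, since it would admit data outside $H^2_{\rm loc}$ and even densities that change sign.
\end{remark}

\begin{remark}\label{rem:idea}
Like the proofs in \cite{HKK,WW,KL,Me,KMV}, ours uses the relative entropy \cite{Da,Di} with a weight and shifts. This is the method of $a$-contraction of Kang--Vasseur \cite{KV16,KV21}, applied to large-time behavior in \cite{KVW}. In those proofs the shift is driven by an average of the perturbation across the shock layer. One then maps the layer onto $(0,1)$ and applies a sharp weighted Poincar\'e inequality.

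We drive the shift by a point value instead. The reason is visible for the Burgers equation $u_t+\beta uu_x=\frac\nu2u_{xx}$. A perturbation $w$ of a shock centered at $z(t)$, with slope $-g<0$, satisfies
\[
\frac d{dt}\int w^2+\nu\int w_x^2=\int g\,(\beta w^2-2\dot Xw).
\]
If $\dot X=Mw(z)$, then
\[
\beta w^2-2\dot Xw=M\big(w-w(z)\big)^2-(M-\beta)w^2-Mw(z)^2 .
\]
By Cauchy--Schwarz on each side of $z$, the first term contributes at most $\frac M\beta(\log2)\,\nu\int w_x^2$. So any $M$ with $\beta<M<\beta/\log2$ works. The Cauchy--Schwarz step is valid on every interval containing $z$, so two shocks can each use the dissipation on one half-line.

This removes from \cite{KL} the change of variables, the three-dimensional weighted Poincar\'e inequality and the cutoffs, together with the short-time analysis and the Gr\"onwall argument that come with the cutoffs. We also do without the effective velocity. The entropy estimate then closes by itself, and all derivatives are estimated at once from a constant-coefficient system.
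\end{remark}

\begin{remark}
Several ingredients are borrowed. Shifts driven by point values were used for scalar laws by Leger \cite{Le} and Choi--Vasseur \cite{CV}. The first-moment condition behind Lemma \ref{lem:hardy} is Bargmann's \cite{Ba}; Barker--Bronski--Hur--Yang \cite{BBHY} used it to prove the stability of scalar fronts of Burgers type. Weights that damp the transversal characteristic fields go back to \cite{Go}. Weights whose variation is a fixed multiple of the shock strength appear in \cite{GKV,Me,KMV}, and a function of the profile density is used as a weight in \cite{HX}. Estimates without the effective velocity appear in \cite{KVW2,KOW}, and \cite{KOW} uses the Poincar\'e inequality on subintervals. Section \ref{sec:5} is the energy method of Matsumura--Nishida \cite{MN80} and Kawashima \cite{Ka}. What we contribute is the choice of shift \eqref{shift}, the pointwise inequality \eqref{square} that it yields for the system, and the resulting treatment of two shocks on two half-lines.
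\end{remark}

Section \ref{sec:2} normalizes the problem and derives what we need about the profiles. Section \ref{sec:3} defines the shifts and reduces the theorem to an a priori estimate, which is proved in Sections \ref{sec:4} and \ref{sec:5}. Apart from standard facts on Sobolev spaces and mollifiers, the only result we quote is local existence.

\section{Normalization of the problem}\label{sec:2}

Let $c_+=\sqrt{p'(\rho_+)}$. We pass to the variables $c_+t$, $x-u_+te_1$ and the unknowns $\rho/\rho_+$, $(\bu-u_+e_1)/c_+$. This preserves $\Omega$, the form of \eqref{NS} and the statement of Theorem \ref{thm}, and divides $\mu,\lambda$ by $\rho_+c_+$. Hence we may assume
\[
U_+=(1,0),\qquad p(\rho)=\rho^\gamma/\gamma .
\]
We set
\[
\beta:=\frac{\gamma+1}2,\qquad M:=\frac54\beta,\qquad s_i:=(-1)^i,\qquad \delta_1:=u_--u_m,\qquad \delta_2:=u_m-u_+,\qquad g_i:=-\tu_i' .
\]
The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\gamma,\mu,\lambda$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\bar f(x_1)=\int_{\T^2}f\,dx_2dx_3$ for the transversal mean. Integrals without a domain are over $\Omega$. On planar functions a prime means $\partial_{x_1}$.

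\subsection{Properties of the profiles}

\begin{lemma}\label{lem:profile}
For small $\delta$ and $i=1,2$,
\begin{gather}
\delta_i+|\sigma_i-s_i|+|\tU_i-(1,0)|\le C\delta,\qquad \tr_i'=-(s_i+O(\delta))\,g_i,\label{p1}\\
0<g_i(\xi)\le C\delta_i^2e^{-c\delta_i|\xi|},\qquad |\tU_i(\xi)-\tU_i(\pm\infty)|\le C\delta_ie^{-c\delta_i|\xi|}\ \text{ for }\pm\xi\ge0,\label{p2}\\
|\tu_i''|\le C\delta g_i,\qquad |\tU_i^{(k)}|\le Cg_i\quad(1\le k\le4),\label{p3}\\
\int_{\pm\xi>0}|\xi|\,g_i(\xi)\,d\xi=\frac\nu\beta\log2+O(\delta).\label{p4}
\end{gather}
\end{lemma}

\begin{proof}
Let $(\rho_l,u_l)$ and $(\rho_r,u_r)$ be the left and right states of $\tU_i$. The mass flux $j=\tr_i(\sigma_i-\tu_i)$ is constant, and $\delta_i=u_l-u_r=j(1/\rho_r-1/\rho_l)$. By \eqref{RH}, $j$ has the sign of $s_i$. One integration turns \eqref{profile} into
\[
\tr_i=\varrho(\tu_i),\quad \nu\tu_i'=f(\tu_i),\qquad\text{where}\quad \varrho(u)=\frac j{\sigma_i-u},\quad f(u)=p(\varrho(u))-p(\rho_l)-j(u-u_l).
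\]
On $[u_r,u_l]$ the function $\varrho$ lies between $\rho_l$ and $\rho_r$, so $\varrho=1+O(\delta)$. Moreover
\[
\varrho'=\varrho^2/j,\qquad f'=\varrho^{\gamma+1}/j-j,\qquad f''=(\gamma+1)\varrho^{\gamma+2}/j^2 .
\]
By \eqref{RH}, $f(u_l)=f(u_r)=0$, so $f'$ vanishes somewhere in between. Therefore $j=s_i+O(\delta)$, which gives \eqref{p1} because $\sigma_i=u_l+j/\rho_l$. It also gives $f'=O(\delta)$ and $f''=2\beta+O(\delta)$. The error formula for linear interpolation of $f$ at $u_r,u_l$ now yields
\begin{equation}\label{logistic}
\nu g_i=(\beta+O(\delta))\,(u_l-\tu_i)(\tu_i-u_r).
\end{equation}
In particular the profile exists and $g_i>0$. Differentiating $\nu\tu_i'=f(\tu_i)$ and $\tr_i=\varrho(\tu_i)$ gives \eqref{p3}.

Let $\xi\ge0$; the case $\xi\le0$ is symmetric. Then $u_l-\tu_i$ increases from $\delta_i/2$ to $\delta_i$. Hence $(\tu_i-u_r)'\le-c\delta_i(\tu_i-u_r)$, and \eqref{p2} follows. Finally, integration by parts and \eqref{logistic} give
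\[
\int_0^\infty\xi g_i\,d\xi=\int_0^\infty(\tu_i-u_r)\,d\xi=\frac\nu{\beta+O(\delta)}\int_0^\infty\frac{(u_l-\tu_i)'}{u_l-\tu_i}\,d\xi=\frac{\nu\log2}{\beta+O(\delta)}.\qedhere
\]
\end{proof}

\subsection{A Hardy-type inequality}

\begin{lemma}\label{lem:hardy}
Let $\delta$ be small. For every interval $I\ni0$ and every $w\in H^1(I)$,
\[
M\int_Ig_i\,|w-w(0)|^2\,d\xi\le\frac78\,\nu\int_I|w'|^2\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $I^\pm=I\cap\{\pm\xi>0\}$. For $\xi\in I^\pm$, Cauchy--Schwarz gives $|w(\xi)-w(0)|^2\le|\xi|\int_{I^\pm}|w'|^2$. Multiply by $Mg_i$, integrate over $I^\pm$, and use \eqref{p4} and $\frac54\log2<\frac54\cdot\frac7{10}=\frac78$.
\end{proof}

\section{The a priori estimate and the proof of Theorem \ref{thm}}\label{sec:3}

\subsection{Local solutions}
Let $\underline U=(\underline\rho,\underline u)$ be a smooth function of $x_1$ that equals $U_\pm$ for $\pm x_1\ge1$. We use the classical local theory, obtained by the iteration scheme of \cite{MN80,Va}, in the following form. It is also the starting point of \cite{WW,KL}.

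\begin{proposition}\label{prop:local}
If $U_0-\underline U\in H^2(\Omega)$ and $\inf\rho_0>0$, then \eqref{NS} has a unique maximal solution with $\rho>0$ and
\[
U-\underline U\in C([0,T^*);H^2),\qquad \bu-\underline ue_1\in L^2_{\rm loc}([0,T^*);H^3).
\]
If $T^*<\infty$, then $\|U-\underline U\|_{H^2}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{proposition}

\subsection{Definition of the shifts}
Recall that $z_i=\sigma_it+X_i$ and $W=(\phi,\psi)=U-\tU$. We define the shifts by
\begin{equation}\label{shift}
\dot X_i(t)=M\,\bar\psi_1(t,z_i(t)),\qquad X_i(0)=0,\qquad i=1,2.
\end{equation}
Explicitly, $\bar\psi_1(t,z_i)=\bar u_1(t,z_i)-\tu_1(z_i-z_1)-\tu_2(z_i-z_2)+u_m$. Since $H^2(\R)\subset W^{1,\infty}(\R)$, we have $\bar u_1\in C([0,T^*);W^{1,\infty}(\R))$. So the right side of \eqref{shift} is continuous, and it is bounded and Lipschitz in $(X_1,X_2)$ locally uniformly in $t$. Thus \eqref{shift} has a unique $C^1$ solution on $[0,T^*)$.

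By Lemma \ref{lem:profile}, $\tU-\underline U$ depends continuously on $(z_1,z_2)$ in $H^3$. Hence $W\in C([0,T^*);H^2)$ and $\psi\in L^2_{\rm loc}([0,T^*);H^3)$. From now on, $\tU_i$ and $g_i$ are evaluated at $x_1-z_i(t)$.

\subsection{The a priori estimate}
Set
\[
\cG:=\sum_{i=1}^2\int g_i\,\big(|W|^2+\dot X_i^2\big),\qquad \cD:=\|\nabla\phi\|_{H^1}^2+\|\nabla\psi\|_{H^2}^2+\cG .
\]

\begin{proposition}\label{prop:main}
There are $\e>0$ and $C_0\ge1$, depending only on $\gamma,\mu,\lambda$, with the following property. If $T<T^*$ and
\begin{equation}\label{small}
\delta\le\e,\qquad \sup_{[0,T]}\|W\|_{H^2}\le\e,
\end{equation}
then $\rho\ge\frac12$ and $|\dot X_i|\le\frac14(\sigma_2-\sigma_1)$ on $[0,T]$, and
\begin{equation}\label{apriori}
\sup_{[0,T]}\|W\|_{H^2}^2+\int_0^T\big(\cD+\|W_t\|_{H^1}^2\big)\,dt\le C_0\big(\|W(0)\|_{H^2}^2+\delta\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm}}
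By \eqref{data}, \eqref{p2} and \eqref{p3}, we have $\|W(0)\|_{H^2}^2\le C(\e_0^2+\delta)$. Choose $\delta_0\le\e$ and $\e_0$ so small that $\inf\rho_0>0$ and the right side of \eqref{apriori} is at most $\e^2/4$. Proposition \ref{prop:main} and continuity in time give $\|W\|_{H^2}\le\e/2$ on $[0,T^*)$. On bounded time intervals the $z_i$ are bounded, and hence so is $\|U-\underline U\|_{H^2}+\|1/\rho\|_{L^\infty}$. Therefore $T^*=\infty$, and \eqref{apriori} gives \eqref{reg}. The bound on $\dot X_i$ shows that the shifts are Lipschitz and satisfy \eqref{sep}; note that $\sigma_1<\sigma_2$ by \eqref{p1}.

By \eqref{apriori}, both $\|\nabla W\|^2$ and its time derivative are integrable on $(0,\infty)$, so $\|\nabla W(t)\|\to0$. The one-dimensional Sobolev inequality gives
\begin{equation}\label{agmon}
\|\bar f\|_{L^\infty(\R)}^2\le\|f\|\,\|\nabla f\|,\qquad f\in H^1(\Omega).
\end{equation}
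The embeddings $W^{1,4}\subset L^\infty$, $H^1\subset L^6$ and the Poincar\'e inequality on $\T^2$ give
\[
\|W-\overline W\|_{L^\infty}\le C\|\nabla W\|_{L^4}\le C\|\nabla W\|^{1/4}\|W\|_{H^2}^{3/4}.
\]
Thus $\|W(t)\|_{L^\infty}\to0$, and then $\dot X_i(t)\to0$ by \eqref{shift}. \qed

\medskip
It remains to prove Proposition \ref{prop:main}. We assume \eqref{small} and work on $[0,T]$. The number $\e$ will be decreased finitely many times, and the constants $c,C$ do not depend on it. By $H^2\subset L^\infty$, \eqref{shift} and Lemma \ref{lem:profile},
\begin{equation}\label{near}
\|U-(1,0)\|_{L^\infty}+\|\tU-(1,0)\|_{W^{2,\infty}}+|\dot X_i|+|\sigma_i-s_i|\le C\e .
\end{equation}
For small $\e$ this already gives $\rho\ge\frac12$ and $|\dot X_i|\le\frac14(\sigma_2-\sigma_1)$, as well as
\begin{equation}\label{centers}
z_1(t)\le-t/2,\qquad z_2(t)\ge t/2 .
\end{equation}

\subsection{Interaction of the two shocks}
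Let $H=p/(\gamma-1)$ and $h=H'$, so that $\rho h'=p'$, $\rho h-H=p$ and $h'(1)=1$. By \eqref{profile}, the residuals of the composite wave are
\begin{equation}\label{res}
\begin{aligned}
r_\rho&:=\tr_t+(\tr\,\tu)'=R_\rho-\sum_i\dot X_i\tr_i',\\
r_u&:=\tu_t+\tu\,\tu'+h(\tr)'-\frac{\nu\tu''}{\tr}=R_u-\sum_i\dot X_i\tu_i',
\end{aligned}
\end{equation}
where the interaction error $R=(R_\rho,R_u)$ is
\begin{align*}
R_\rho&=\sum_i\Big[(\tu-\tu_i)\tr_i'+(\tr-\tr_i)\tu_i'\Big],\\
R_u&=\sum_i\Big[(\tu-\tu_i)\tu_i'+\big(h'(\tr)-h'(\tr_i)\big)\tr_i'-\nu\Big(\frac1{\tr}-\frac1{\tr_i}\Big)\tu_i''\Big].
\end{align*}
We assign the half-line $I_1=(-\infty,0]$ to the first shock and $I_2=[0,\infty)$ to the second. By \eqref{centers}, $z_i\in I_i$.

\begin{lemma}\label{lem:inter}
Let $\theta(t)=\delta_1e^{-c\delta_1t}+\delta_2e^{-c\delta_2t}$ with $c$ small enough. Then
\[
\theta\le C\delta,\qquad \int_0^\infty\theta\,dt\le C,\qquad \int_{\R\setminus I_i}g_i\,dx_1\le C\theta,\qquad \|R\|_{H^2}\le C\delta\theta .
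\]
\end{lemma}

\begin{proof}
The first two bounds are clear. Put $q_i=|\tU_i-U_m|+\sqrt{g_i}$. By \eqref{centers}, the set $\R\setminus I_i$ lies at distance at least $t/2$ from $z_i$, on the side where $\tU_i$ tends to $U_m$. So \eqref{p2} gives the third bound, and also $q_i\le C\theta$ outside $I_i$. Since $q_i\le C\delta$ everywhere, we get $q_1q_2\le C\delta\theta$ on $\R$.

Each term of $R$ is a product of a derivative of $\tU_i$, a component of $\tU-\tU_i=\tU_{3-i}-U_m$, and a smooth function of $(\tU_1,\tU_2)$. By \eqref{p3}, this term and its first two derivatives are bounded by $Cg_iq_{3-i}\le C\sqrt{g_i}\,q_1q_2$. As $\int g_i=\delta_i\le C$, the last bound follows.
\end{proof}

\section{The weighted relative entropy estimate}\label{sec:4}

Subtracting \eqref{res} from \eqref{NS} in nonconservative form, we find
\begin{equation}\label{pert}
\begin{cases}
\phi_t+\bu\cdot\nabla\phi+\rho\dv\psi=-S_\rho,\\
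\psi_t+\bu\cdot\nabla\psi+\nabla\big(h(\rho)-h(\tr)\big)-\rho^{-1}L\psi=-S_ue_1,
\end{cases}
\end{equation}
where
\[
S_\rho=\psi_1\tr'+\phi\tu'+r_\rho,\qquad S_u=\psi_1\tu'+\frac{\nu\tu''}{\rho\tr}\phi+r_u .
\]
Write $f(\rho|\tr)=f(\rho)-f(\tr)-f'(\tr)\phi$. The relative entropy, the weight and the viscous dissipation are
\[
\eta:=\frac12\rho|\psi|^2+H(\rho|\tr),\qquad a:=1+20\beta\,(1-\tr),\qquad D:=\mu\|\nabla\psi\|^2+(\mu+\lambda)\|\dv\psi\|^2 .
\]
The one weight $a$ serves both shocks. This section proves the following estimate.

\begin{lemma}\label{lem:entropy}
If $\e$ is small, then
\[
\frac d{dt}\int a\eta+c\,(D+\cG)\le C\delta\theta .
\]
\end{lemma}

\subsection{The entropy identity}
Put $P=p(\rho)-p(\tr)$. We have $(\partial_t+\bu\cdot\nabla)\rho=-\rho\dv\bu$ and $(\partial_t+\bu\cdot\nabla)\tr=\psi_1\tr'-\tr\,\tu'+r_\rho$. Since $H(\rho|\tr)-\rho\big(h(\rho)-h(\tr)\big)=-P$, the chain rule gives
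\[
\partial_tH(\rho|\tr)+\dv\big(H(\rho|\tr)\bu\big)=-P\dv\psi-p(\rho|\tr)\tu'-\phi\,\psi\cdot\nabla h(\tr)-h'(\tr)\phi\,r_\rho .
\]
Add the second equation of \eqref{pert} multiplied by $\rho\psi$, and use $\rho\nabla\big(h(\rho)-h(\tr)\big)+\phi\nabla h(\tr)=\nabla P$. The result is the usual identity
\[
\eta_t+\dv(\eta\bu+P\psi)=\psi\cdot L\psi-\tu'\big(\rho\psi_1^2+p(\rho|\tr)\big)-\frac{\nu\tu''}{\tr}\phi\psi_1-h'(\tr)\phi\,r_\rho-\rho\psi_1r_u .
\]
Multiplying by $a$ and integrating, we obtain $\frac d{dt}\int a\eta=J_1+J_2+J_3+J_4$, with
\begin{align*}
J_1&=\int a\,\psi\cdot L\psi,&
J_2&=-\int a\Big[\tu'\big(\rho\psi_1^2+p(\rho|\tr)\big)+\frac{\nu\tu''}{\tr}\phi\psi_1\Big],\\
J_3&=-\int a\big[h'(\tr)\phi\,r_\rho+\rho\psi_1r_u\big],&
J_4&=\int\big[(a_t+u_1a')\eta+a'P\psi_1\big].
\end{align*}

\subsection{The leading terms}
We freeze every coefficient at the state $(1,0)$. By \eqref{near}, the quantities $a$, $\rho$ and $h'(\tr)$ are $1+O(\e)$, and
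\[
\eta=\big(\tfrac12+O(\e)\big)|W|^2,\qquad P=(1+O(\e))\phi,\qquad p(\rho|\tr)=(\beta-1+O(\e))\phi^2,\qquad \dot z_i-u_1=s_i+O(\e).
\]
Since $|a'|\le C\delta(\sqrt{g_1}+\sqrt{g_2})$, an integration by parts gives
\[
J_1=-D+O\big(\e(D+\cG)\big).
\]
Since $\tu'=-g_1-g_2$ and $|\tu''|\le C\delta(g_1+g_2)$,
\[
J_2=\sum_i\int g_i\big[\psi_1^2+(\beta-1)\phi^2\big]+O(\e\cG).
\]
By \eqref{res}, the formula for $\tr_i'$ in \eqref{p1}, and $\|W\|\,\|R\|\le C\delta\theta$,
\[
J_3=-\sum_i\int g_i\,\dot X_i\,(s_i\phi+\psi_1)+O(\e\cG+\delta\theta).
\]
Finally $a_t=20\beta\sum_i\dot z_i\tr_i'$ and $a'=-20\beta\sum_i\tr_i'$, so
\[
J_4=20\beta\sum_i\int\tr_i'\big[(\dot z_i-u_1)\eta-P\psi_1\big]=-10\beta\sum_i\int g_i\big[|W|^2-2s_i\phi\psi_1\big]+O(\e\cG).
\]
Altogether,
\begin{equation}\label{balance}
\frac d{dt}\int a\eta+D\le\sum_i\int g_iQ_i+C\e(D+\cG)+C\delta\theta,
\end{equation}
where
\[
Q_i=\psi_1^2+(\beta-1)\phi^2-\dot X_i(s_i\phi+\psi_1)-10\beta\big[(s_i\phi-\psi_1)^2+\psi_2^2+\psi_3^2\big].
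\]

\subsection{Completing the square}
Let $w_i=\bar\psi_1(t,z_i)$, so that $\dot X_i=Mw_i$, and let $\zeta=s_i\phi-\psi_1$. Substituting $s_i\phi=\psi_1+\zeta$ and using $M-\beta=\beta/4$, we get
\[
Q_i-M(\psi_1-w_i)^2=-\frac\beta4\psi_1^2-Mw_i^2+\big[(\beta-1)(2\psi_1+\zeta)-Mw_i\big]\zeta-10\beta\big(\zeta^2+\psi_2^2+\psi_3^2\big).
\]
By Young's inequality, the third term on the right is at most $\frac\beta8\psi_1^2+\frac M2w_i^2+(8+1+\frac58)\beta\zeta^2$. The right side is therefore at most $-\frac\beta8(|\psi|^2+\zeta^2+w_i^2)$. Thus, at every point,
\begin{equation}\label{square}
Q_i\le M(\psi_1-w_i)^2-c\,\big(|W|^2+\dot X_i^2\big).
\end{equation}

\subsection{Proof of Lemma \ref{lem:entropy}}
Since $\psi_1-\bar\psi_1$ has zero transversal mean,
\[
\int g_i(\psi_1-w_i)^2=\int g_i(\psi_1-\bar\psi_1)^2+\int_{\R\setminus I_i}g_i(\bar\psi_1-w_i)^2\,dx_1+\int_{I_i}g_i(\bar\psi_1-w_i)^2\,dx_1 .
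\]
The first term is at most $C\delta^2D$, by $g_i\le C\delta^2$ and the Poincar\'e inequality on $\T^2$. By Lemma \ref{lem:inter} and \eqref{agmon}, the second is at most
\[
C\theta\,\|\bar\psi_1\|_{L^\infty}^2\le C\theta\,\e\sqrt D\le C\e D+C\delta\theta .
\]
Lemma \ref{lem:hardy} applies to the third, because $z_i\in I_i$ and $w_i=\bar\psi_1(t,z_i)$. The half-lines $I_1,I_2$ meet only at a point, so
\[
M\sum_i\int_{I_i}g_i(\bar\psi_1-w_i)^2\,dx_1\le\frac78\,\nu\int_\R|\bar\psi_1'|^2\,dx_1\le\frac78D .
\]
The last step is Jensen's inequality: $\bar\psi_1'$ is the transversal mean of both $\partial_{x_1}\psi_1$ and $\dv\psi$, and $\nu=\mu+(\mu+\lambda)$. Inserting \eqref{square} and these three bounds into \eqref{balance}, we arrive at
\[
\frac d{dt}\int a\eta+\frac18D+c\,\cG\le C\e(D+\cG)+C\delta\theta .
\]
For small $\e$ this proves the lemma. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:5}

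To estimate derivatives, we write \eqref{pert} as
\begin{equation}\label{lin}
\phi_t+\bu\cdot\nabla\phi+\dv\psi=F_\rho,\qquad \psi_t+\nabla\phi-L\psi=F_u,
\end{equation}
with
\begin{align*}
F_\rho&=(1-\rho)\dv\psi-S_\rho,\\
F_u&=-\bu\cdot\nabla\psi+\big(1-h'(\rho)\big)\nabla\phi+(\rho^{-1}-1)L\psi-\Big[\big(h'(\rho)-h'(\tr)\big)\tr'+S_u\Big]e_1 .
\end{align*}

\begin{lemma}\label{lem:source}
Let $N:=\|F_\rho\|_{H^2}+\|F_u\|_{H^1}+\|\bu\cdot\nabla\phi\|_{H^1}$. Then $N\le C\e\sqrt{\cD}+C\delta\theta$. Consequently
\begin{equation}\label{source}
N\sqrt{\cD}+N^2\le C\e\cD+C\delta\theta,\qquad \|W_t\|_{H^1}^2\le C\cD+C\delta\theta .
\end{equation}
\end{lemma}

\begin{proof}
In three dimensions, functions in $W^{2,\infty}$ or $H^2$ are bounded multipliers of $H^1$ and $H^2$. A smooth function $B(U,\tU)$ is the sum of $B(\tU,\tU)\in W^{2,\infty}$ and a function of $H^2$ norm $O(\e)$. By \eqref{near}, its multiplier norm is $O(1)$, and it is $O(\e)$ if $B$ vanishes at $U=\tU=(1,0)$. There are four kinds of terms in $N$.
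\begin{enumerate}
\item A derivative of $W$ multiplied by $\bu$, $1-\rho$, $1-h'(\rho)$ or $\rho^{-1}-1$. These contribute at most $C\e(\|\nabla\phi\|_{H^1}+\|\nabla\psi\|_{H^2})\le C\e\sqrt{\cD}$.
\item A component of $W$ multiplied by a component of $\tU'$ or $\tU''$ and by some $B(U,\tU)$. By \eqref{p3} and $g_i\le C\delta^2$, these contribute at most $C\sum_i\|g_iW\|+C\delta^2\|\nabla W\|_{H^1}\le C\delta\sqrt{\cD}$.
\item The shift terms, for which $\|\dot X_i\tU_i'\|_{H^2}\le C\|g_i\dot X_i\|\le C\delta\sqrt{\cG}$.
\item The interaction error, for which $\|R\|_{H^2}\le C\delta\theta$.
\end{enumerate}
This bounds $N$. Then \eqref{source} follows from \eqref{lin}, $\sqrt{\cD}\le\cD+1$ and $\delta\theta\le C\e$.
\end{proof}

Define
\[
E_1:=\frac12\sum_{1\le|\alpha|\le2}\|\partial^\alpha W\|^2,\qquad E_2:=\langle\psi,\nabla\phi\rangle_{H^1}.
\]

\begin{lemma}\label{lem:high}
For almost every $t\in[0,T]$,
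\begin{align}
\frac{dE_1}{dt}+c\,\|\nabla^2\psi\|_{H^1}^2&\le C\e\cD+C\delta\theta,\label{E1}\\
\frac{dE_2}{dt}+\frac12\|\nabla\phi\|_{H^1}^2&\le C\|\nabla\psi\|_{H^2}^2+C\e\cD+C\delta\theta.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
For $1\le|\alpha|\le2$, apply $\partial^\alpha$ to \eqref{lin} and test with $\partial^\alpha W$. The contributions of $\dv\psi$ and $\nabla\phi$ cancel, and $\mu+\lambda>0$, so
\begin{align*}
\frac12\frac d{dt}\|\partial^\alpha W\|^2+\mu\|\nabla\partial^\alpha\psi\|^2
&\le\int\partial^\alpha\phi\,\partial^\alpha F_\rho+\langle\partial^\alpha F_u,\partial^\alpha\psi\rangle_{H^{-1},H^1}\\
&\quad+\int\Big(\frac12\dv\bu\,|\partial^\alpha\phi|^2-\partial^\alpha\phi\,[\partial^\alpha,\bu\cdot\nabla]\phi\Big).
\end{align*}
For $|\alpha|=2$ this is justified by Friedrichs' mollifier lemma, since $\partial^\alpha\phi\in C_tL^2$ solves a transport equation with velocity in $L^2_tW^{1,\infty}$ and right side in $L^2_tL^2$.

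The first two terms on the right are at most $CN\sqrt{\cD}$. By $H^2\subset L^\infty$ and $H^1\subset L^4$, the last integral is at most
\[
C\|\nabla\bu\|_{H^2}\|\nabla\phi\|_{H^1}^2\le C\big(\delta+\sqrt{\cD}\big)\|\nabla\phi\|_{H^1}^2\le C\e\cD,
\]
where we used $\|\nabla\phi\|_{H^1}\le\min\{C\e,\sqrt{\cD}\}$. Summing over $\alpha$ and using \eqref{source} gives \eqref{E1}.

Since $W\in C_tH^2$ and $W_t\in L^2_tH^1$, the function $E_2$ is absolutely continuous. By \eqref{lin},
\begin{align*}
\frac{dE_2}{dt}&=\langle\psi_t,\nabla\phi\rangle_{H^1}-\langle\dv\psi,\phi_t\rangle_{H^1}\\
&\le-\|\nabla\phi\|_{H^1}^2+C\big(\|\nabla\psi\|_{H^2}+N\big)\big(\|\nabla\phi\|_{H^1}+\|\nabla\psi\|_{H^1}\big).
\end{align*}
Young's inequality and \eqref{source} give \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The bounds on $\rho$ and $\dot X_i$ were obtained after \eqref{near}. Let
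\[
\cE:=\int a\eta+E_1+\kappa E_2 .
\]
The left sides of Lemma \ref{lem:entropy} and \eqref{E1} together control $\|\nabla\psi\|_{H^2}^2+\cG$. Fix $\kappa>0$, independent of $\e$, so small that they absorb $\kappa$ times the first term on the right of \eqref{E2}, and that $c\|W\|_{H^2}^2\le\cE\le C\|W\|_{H^2}^2$. Then
\[
\frac{d\cE}{dt}+c\,\cD\le C\e\cD+C\delta\theta .
\]
Now fix $\e$ so small that $C\e\le c/2$, and integrate in time. Since $\int_0^\infty\theta\,dt\le C$, this and the bound on $W_t$ in \eqref{source} give \eqref{apriori}.
\end{proof}

\begin{remark}\label{rem:v}
The statement for the specific volume, \cite[Theorem 2.1]{KL}, follows as well. Its hypotheses are equivalent to ours up to constants, because the density is uniformly close to $1$. Let $v=1/\rho$ and $\widetilde v=1/\tr_1+1/\tr_2-1/\rho_m$. Then
\[
v-\widetilde v=\Big(\frac1\rho-\frac1{\tr}\Big)+(\tr_1-\rho_m)(\tr_2-\rho_m)\,B(\tr_1,\tr_2)
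\]
with $B$ smooth, since $1/\tr-\widetilde v$ vanishes when $\tr_1=\rho_m$ or $\tr_2=\rho_m$. Both terms are continuous in time with values in $H^2$. The first is $O(|\phi|)$, and its gradient is $O(\sqrt{\cD})$ in $H^1$ as in Lemma \ref{lem:source}. The second decays exponentially in $H^2$, by \eqref{p2}, \eqref{p3} and \eqref{centers}. Hence \eqref{reg} and \eqref{limit} hold with $v-\widetilde v$ in place of $\phi$.
\end{remark}

\end{document}
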